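\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[teo]{Def}
\newtheorem{example}[teo]{Example}

\newcommand{\gap}{[\phantom{a}]}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Complexity of Independence-Friendly prefixes\\ beyond the regular fragment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sevenster (2014) proved that every regular quantifier prefix of Independence-Friendly (IF) logic is first-order or NP-complete. Barbero partially extended this classification to regular tree prefixes. Here \emph{regular} means that no variable is requantified.

We show that without regularity the dichotomy is false and no effective classification exists, even for quantifier prefixes. There is a prefix that is neither first-order nor hard for PARITY under $\mathrm{AC}^0$ reductions. If $\mathrm P\neq\mathrm{NP}$, there is an NP-intermediate prefix. The set of first-order prefixes is $\Sigma^0_2$-complete.

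With regularity, first-orderness can be completely characterized, even in the larger language with slashed connectives. A regular tree prefix of that language is first-order if it avoids six patterns, and NL-hard otherwise. The bound NL is attained.
\end{abstract}

\section{Introduction}

Independence-Friendly logic (\cite{HS}, \cite{Hod}) allows a quantifier to ignore some of the variables quantified above it. In
\[
\forall x\exists u\forall y(\exists v/x,u)\psi
\]
the witness for $v$ must be a function of $y$ alone, which gives Henkin's branching quantifier. In $\forall x\exists y(\exists z/x)\psi$ the witness for $z$ can learn about $x$ only through $y$; this is called signalling. One may picture a team of Verifiers, one for each existential quantifier and each disjunction, who play against a Falsifier with limited information.

Sevenster \cite{Sev} proved that a regular quantifier prefix defines an NP-complete problem if it contains a Henkin or a signalling pattern, and is first-order otherwise. Barbero \cite{Bar} studied \emph{tree prefixes}, which also contain connectives. He proved that the regular trees he calls modest are first-order, and he found NP-complete trees that are neither Henkin nor signalling. Several families of regular trees remained unclassified in that paper, and prefixes with slashed connectives were proposed for future study.

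Both classifications assume regularity. Requantification provides a new resource, as the sentence
\[
\forall x\forall y\exists h(\exists u/x,y)(\exists v/x,y)\forall h\,R(x,y,u,v)
\]
shows. The first value of $h$ is overwritten before the matrix is reached, so no matrix can constrain it. It is a private channel that carries one element of the domain. On a structure of size $n$, the sentence says that $n$ pairs $(u,v)$ suffice to serve all pairs $(x,y)$. Barbero, Hella and R\"onnholm \cite{BHR} studied irregular prefixes and exhibited one that is second-order on finite models but first-order on infinite ones. As reported in \cite{Bar}, they proposed a candidate counterexample to the dichotomy. We know of no earlier proof that a counterexample exists.

The present paper treats both extensions of the classification problem.

Our main result concerns requantification. For every first-order spectrum we construct a quantifier prefix that is first-order at the domain sizes in the spectrum, and encodes SAT at all primes outside it (Theorem~\ref{SPECTRA}). It follows that the dichotomy fails for irregular prefixes. The failure is unconditional for first-order reductions. For polynomial-time reductions it holds under the necessary assumption $\mathrm P\neq\mathrm{NP}$. Moreover, no algorithm recognizes the first-order prefixes (Theorem~\ref{MAIN}).

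The second result shows that regularity is the reason why classification is possible. For regular trees, with or without slashed connectives, we give a necessary and sufficient condition for first-orderness that can be checked in polynomial time (Theorem~\ref{REGULAR}). It covers all the trees classified or left open in \cite{Bar}. With slashed disjunctions an NL-complete tree prefix appears, in line with the results of Blass and Gurevich \cite{BG} on narrow Henkin quantifiers.

The construction for irregular prefixes uses network coding \cite{ACLY}. Storing truth values in switches, and checking a clause by a decoding requirement, are ideas of Li \cite{Li}. His networks have some messages and edges of fixed size, which a prefix cannot provide. We use domains of prime size instead; primes play a related role in McKenzie's work on spectra of identities \cite{McK}. The main difficulty is that a prefix must be first-order for \emph{every} matrix, and not only for the matrix that describes the network. The last steps use Ladner's diagonalization \cite{Lad}.

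Section~\ref{LOGIC} fixes the definitions, and section~\ref{REG} classifies the regular trees. Section~\ref{NET} turns networks into prefixes, section~\ref{SPEC} describes spectra by networks, and section~\ref{IRREG} draws the consequences. Two longer proofs are given in appendices~\ref{APPFO} and~\ref{APPNET}.

\section{IF logic and tree prefixes}\label{LOGIC}

Formulas are in negation normal form. We allow quantifiers $(\exists v/V)$ and slashed disjunctions $\lor_{/V}$, where the \emph{slash set} $V$ consists of variables quantified above. Slash sets on $\forall$ and $\land$ do not affect truth, so we omit them. The language of \cite{Bar} is the one in which no disjunction is slashed.

A \textbf{choice node} is an occurrence of an existential quantifier or of a disjunction. It \textbf{sees} the variables quantified above it that are not in its slash set. A \textbf{strategy} gives each choice node a function of the current values of the variables it sees. This function returns an element for a quantifier, and a side for a disjunction. In a play, the Falsifier picks the values of universal variables and the sides of conjunctions. A new quantification of a variable overwrites its old value. A sentence is \textbf{true} if some strategy makes every play end in a true quantifier-free formula. This agrees with team semantics (\cite{CDJ}, \cite{MSS}).

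\begin{df}
A \textbf{tree prefix} is built from gaps $\gap$ by quantifiers and binary connectives. It is a \textbf{quantifier prefix} if it has no connectives, and \textbf{regular} if no variable is quantified twice on one branch. A \textbf{completion} is a sentence obtained by filling the gaps with quantifier-free formulas. The \textbf{generic completion} fills each gap with its own relation symbol, applied to all variables quantified above it.
\end{df}

As in \cite{Bar}, a prefix is \textbf{in} a complexity class K if the finite models of each completion form a problem in K. It is \textbf{K-hard} if some completion defines a K-hard problem, and \textbf{K-complete} if both hold. Every prefix is in NP, since a strategy has polynomial size. Every completion arises from the generic one by substitution, so a prefix is in FO exactly when its generic completion is.

We use the following known facts.
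\begin{itemize}
\item First-order sentences and first-order reductions are computed by circuits of constant depth and polynomial size. Under such reductions 2-SAT is NL-complete and 3-SAT is NP-complete (see \cite{Imm}).
\item For fixed $d$ and $c$ and all sufficiently large $\ell$, no circuit of depth $d$ and size $\ell^c$ computes the parity of $\ell$ bits (\cite{Has}).
\item The \textbf{spectrum} $\Spec(\psi)$ of a first-order sentence $\psi$ is the set of sizes of its finite models. Every set of positive integers $n$ that is decidable in time polynomial in $n$ is a spectrum, and $\psi$ can be computed from a clocked machine for the set (\cite{JS}).
\end{itemize}

\section{Complexity of regular tree prefixes}\label{REG}

In this section trees are regular, and distinct quantifiers bind distinct variables. We write $U(p)$ for the set of \emph{universal} variables seen by a choice node $p$. We identify an existential variable with its quantifier.

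Let $X,Y$ be disjoint sets of universal variables. We call $p$ an \textbf{$X$-node} if $U(p)$ meets $X$ but not $Y$, a \textbf{$Y$-node} if it meets $Y$ but not $X$, and an \textbf{$XY$-node} if it meets both. A \textbf{fork} is a conjunction together with an $X$-node on one of its sides and a $Y$-node on the other.

\begin{df}
The six \textbf{patterns} are the following, for any choice of $X,Y$.
\begin{itemize}
\item[(S)] A choice node that sees an existential variable $y$, but not all of $U(y)$.
\item[(H)] An existential $X$-node above a $Y$-node.
\item[(C)] An $X$-disjunction with a $Y$-node on each side.
\item[(D)] An $XY$-disjunction with an $X$-node on one side and a $Y$-node on the other.
\item[(E)] An existential $XY$-node above a fork.
\item[(F)] An $XY$-disjunction with a fork on one side and an $XY$-node $g$ on the other. The disjunction must see a universal variable $z\notin X\cup Y$ that is seen neither by $g$ nor by the two choice nodes of the fork.
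\end{itemize}
The \textbf{ends} of (C) are its two $Y$-nodes. The ends of (H), (D), (E) and (F) are the $X$-node and the $Y$-node.
\end{df}

Patterns (S) and (H) extend Sevenster's signalling and Henkin patterns to disjunctions. Patterns (C) and (D) generalize Barbero's trees C1, C2 and GH2($\lor$). Pattern (E) generalizes the tree GH3, which is credited in \cite{Bar} to a separate work. An instance of (F), which lies among the cases left open in \cite{Bar}, is
\[
\forall x\forall y\forall z\Big(\big((\exists u/y,z)\gap\land(\exists v/x,z)\gap\big)\lor(\exists w/z)\gap\Big).
\]

\begin{teo}\label{REGULAR}
Let $T$ be a regular tree prefix, possibly with slashed disjunctions.
\begin{enumerate}[a)]
\item If $T$ contains no pattern, then every completion of $T$ is equivalent to a first-order sentence.
\item If $T$ contains a pattern, then $T$ is NL-hard under first-order reductions, and so is not in FO. It is NP-complete if the pattern is (S) or has a quantifier as one of its ends. This is always the case when no disjunction is slashed.
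\end{enumerate}
Which alternative holds can be decided in polynomial time.
\end{teo}

\begin{lem}\label{NORMAL}
If $T$ does not contain (S), then under any strategy the choice at a node $p$ is a function of the values of $U(p)$.
\end{lem}

\begin{proof}
Use induction down the branch. Each existential variable $y$ seen by $p$ is a function of $U(y)$, and $U(y)\subseteq U(p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{REGULAR}]
Part a) is proved in appendix~\ref{APPFO}. The last claim holds because each pattern has boundedly many nodes and can be witnessed by sets $X,Y$ of bounded size. We prove b).

\emph{Isolating the pattern.} Call a choice node of the pattern \emph{terminal} if no other node of the pattern lies below it. Select one gap below each terminal quantifier, and one on each side of each terminal disjunction. Fill every other gap with falsity if the path to it leaves the paths to the selected gaps at a disjunction, and with truth otherwise. Disjunctions on these paths that are not part of the pattern must then always point towards the selected gaps.

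The \emph{option} of a disjunction is its side, $0$ or $1$. The option of a quantifier is $0$, $1$ or $2$, according as its value is the constant $0$, the constant $1$, or anything else. To write a condition \emph{under} a terminal node is to put it in the gaps selected for that node. Such a condition can refer to the option of the node.

The input is a CNF in which no clause contains complementary literals. The domain contains its variables and clauses, and has at least three elements. We read option $0$ as ``true'' and the other options as ``false''.

\emph{Pattern (S).} Let $p$ see $y$ but not $x\in U(y)$. Suppose that $x$ is a clause and that the other universal variables above the gap are $0$. For this case we require, under $p$, that:
\begin{itemize}
\item the existential variables seen by $p$, other than $y$, are $0$;
\item $y$ is a variable occurring in $x$, and the option of $p$ satisfies its literal there.
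\end{itemize}
On these plays the option of $p$ is a function of $y$ alone, hence a truth assignment. So the sentence expresses satisfiability.

\emph{The other patterns.} We may assume that (S) is absent, so Lemma~\ref{NORMAL} applies. Every selected gap lies below a variable of $X$ and a variable of $Y$. We impose conditions only when the $X$-variables above the gap have a common value $a$, the $Y$-variables above it have a common value $b$, and the other universal variables above it are $0$. The variable $z$ of (F) is exempt. A winning strategy then amounts to a function of $a$ for each $X$-node, of $b$ for each $Y$-node, and of $(a,b)$ for each $XY$-node. The disjunction of (F) may also use $z$.

In (H), (D), (E) and (F), let one end be the \emph{selector}, taking a quantifier if possible, and let the other be the \emph{valuator}. Exchanging the names $a,b$ if necessary, the valuator gives a truth value to the variable $a$, and the selector picks a literal of the clause $b$. We allow clauses with at most as many literals as the selector has options. If $a$ occurs in $b$, put
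\begin{align*}
\pi&:\ \text{the truth value of $a$ satisfies its literal in $b$},\\
\kappa&:\ \text{the literal picked in $b$ is not the one on $a$}.
\end{align*}
Otherwise $\pi$ and $\kappa$ are both true. The CNF is satisfiable exactly when the two ends can ensure $\pi\lor\kappa$ for all $a,b$. We express this as follows.
\begin{itemize}
\item[(H)] Write $\pi\lor\kappa$ under the lower node.
\item[(D)] Write $\pi$ under the valuator and $\kappa$ under the selector.
\item[(E)] Let $i$ be the existential $XY$-node. Write $i=0\to\pi$ under the valuator and $i\neq0\to\kappa$ under the selector.
\item[(F)] Write $z=0\to\pi$ under the valuator and $z=1\to\kappa$ under the selector. Under $g$, require that its option equals $z$ whenever $z\in\{0,1\}$.
\end{itemize}
In (F), the node $g$ can handle either one of the cases $z=0$ and $z=1$, but not both. The other case must go to the fork, which is possible exactly when $\pi\lor\kappa$ holds.

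For (C), first replace each literal $\neg a$ by a new variable $a'$, and add the clauses $a\lor a'$ and $\neg a\lor\neg a'$. Every clause is now positive or negative, and the negative ones have two literals. The disjunction gives the truth value of $a$. Let ``false'' be a side whose end is a quantifier, if there is one. Under that end write $\kappa$ for the positive clauses, and under the other end write $\kappa$ for the negative clauses. Again the sentence expresses satisfiability.

These are first-order reductions from 2-SAT, and from 3-SAT if an end is a quantifier. Finally, an unslashed disjunction sees every variable above it. Each end in (C)--(F) fails to see some variable above it, so it is a quantifier when no disjunction is slashed.
\end{proof}

\begin{example}\label{NL}
The tree $\forall x\big(\forall y(\gap\lor_{/x}\gap)\lor\forall z(\gap\lor_{/x}\gap)\big)$ contains (C). A strategy for it is a family of Boolean values, and each false instance of a gap forbids one combination of two of them. So every completion reduces to 2-SAT, and the tree is NL-complete.
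\end{example}

\section{Networks as irregular prefixes}\label{NET}

We need networks that operate in two modes, with decoding requirements that can be switched off by parameters.

\begin{df}
A \textbf{network} has finitely many \textbf{sources}, three \textbf{parameters} $\bar u=(u_1,u_2,u_3)$, a \textbf{mode}, and a finite list of \textbf{nodes}. The inputs of a node are chosen among the sources, the parameters, the mode and the earlier nodes. The network also has finitely many \textbf{tests} $I\Rightarrow_\mu x$, where $I$ is a set of sources and nodes, $x$ is a source, and $\mu\in\{0,1\}$.

A \textbf{code} over a finite set $M$ gives each node an $M$-valued function of its inputs. Sources and parameters range over $M$, and the mode over $\{0,1\}$. The code \textbf{passes} $I\Rightarrow_\mu x$ at $\bar u$ if, with mode $\mu$ and parameters $\bar u$, any two source tuples that give the same values to $I$ agree on $x$.

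A \textbf{load} $D$ assigns a set $D_j\subseteq M^3$ to each test $j$. The network is \textbf{solvable for $D$} if some code passes each test $j$ at all $\bar u\in D_j$. It is \textbf{fully solvable} over $M$ if it is solvable for the load with $D_j=M^3$ for all $j$.
\end{df}

\begin{prop}\label{TRANSFER}
From a network one can compute a quantifier prefix $\vec Q$ with the following properties.
\begin{enumerate}[a)]
\item Suppose the network is fully solvable over a set of size $n\geq2$. Then, on structures of size $n$, every completion of $\vec Q$ is equivalent to the first-order sentence obtained by erasing its slash sets.
\item For each prime $p$ and each load $D$ over $\mathbb F_p$, there is a structure of size $p$ that satisfies the generic completion of $\vec Q$ if and only if the network is solvable for $D$. For a fixed network, the structure is computable in time polynomial in $p$. Each of its bits depends on $D$ only through the statements $\bar u\in D_j$, for a single $\bar u$.
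\end{enumerate}
\end{prop}

The proof is in appendix~\ref{APPNET}. The prefix obtained there is a regular prefix followed by one block of universal quantifiers, which overwrites some of the existential variables.

\section{Describing spectra by networks}\label{SPEC}

\subsection{A switch on domains of prime size}

\begin{lem}\label{TRIANGLE}
Let $|M|=p$ be prime, and let $g_i=g_i(y_i,y_{i+1})$, for $i\in\mathbb Z_3$, be functions $M^2\to M$. Suppose that $(g_{i-1},g_i)$ determines $y_i$ for each $i$. Then either every $g_i$ is a permutation applied to $y_i$, or every $g_i$ is a permutation applied to $y_{i+1}$.
\end{lem}

\begin{proof}
The map $(y_0,y_1,y_2)\mapsto(g_0,g_1,g_2)$ is injective, hence bijective. So each value $(\alpha,\beta)$ of $(g_0,g_2)$ has exactly $p$ preimages. They share one value $a$ of $y_0$, and therefore form the set
\[
\{a\}\times\{y_1: g_0(a,y_1)=\alpha\}\times\{y_2: g_2(y_2,a)=\beta\}.
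\]
Since $p$ is prime, one of the last two factors is $M$. Thus $g_0(a,\cdot)$ is constantly $\alpha$, or $g_2(\cdot,a)$ is constantly $\beta$.

This holds for all pairs $(\alpha,\beta)$. So either every $\alpha$ is the constant value of some $g_0(a,\cdot)$, or every $\beta$ is the constant value of some $g_2(\cdot,a)$. Hence $g_0$ or $g_2$ is a permutation applied to $y_0$. By symmetry, each $y_i$ is carried in this way by $g_{i-1}$ or $g_i$. No function carries two variables, which leaves only the two stated possibilities.
\end{proof}

\subsection{Removing equality and existential quantifiers}

\begin{lem}\label{UNIVERSAL}
From a first-order sentence $\psi$ one can compute a universal relational sentence $\psi^*$, without equality and with a binary symbol $S$, such that:
\begin{enumerate}[a)]
\item if $2\leq n\in\Spec(\psi)$, then $\psi^*$ has a model of size $n$ in which $S$ is the graph of a permutation;
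\item if $\psi^*$ has a model of prime size $p$ in which $S$ includes the graph of a permutation, then $p\in\Spec(\psi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace functions by their graphs and name subformulas by new relation symbols. We may then assume that $\psi$ is a conjunction of sentences $\forall\bar x\exists y\,\varphi(\bar x,y)$, with $\varphi$ relational and quantifier-free. Replace equality by a new symbol $\approx$. Add symbols $<$ and $S$, and a symbol $W$ for each conjunct. The sentence $\psi^*$ states the following.
\begin{enumerate}[(i)]
\item The relation $\approx$ is a congruence for all symbols, and $<$ is a strict linear order of its classes.
\item If $S(y,y')$, then $y\not\approx y'$ and
\[
\big(y<y'\land\forall z\,\neg(y<z\land z<y')\big)\ \lor\ \forall z\,(\neg\, y<z\land\neg\, z<y').
\]
\item For each conjunct, if $S(y,y')$, then
\[
\neg\, y<y'\to W(\bar x,y)\quad\text{and}\quad
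W(\bar x,y')\to\varphi(\bar x,y')\lor\big(y<y'\land W(\bar x,y)\big).
\]
\end{enumerate}

For a), order a model of $\psi$. Let $\approx$ be equality, let $S$ be the cyclic successor, and let $W(\bar x,y)$ say that $\varphi(\bar x,\cdot)$ has a witness $\leq y$.

For b), by (ii) there are at least two classes, and the permutation maps each class into the cyclically next one. So all classes have the same size. As $p$ is prime, they are singletons, and $S$ is the cyclic successor. By (iii), $W(\bar x,\cdot)$ holds at the maximum and propagates downwards until a witness is met. At the minimum it implies $\varphi$, so a witness exists.
\end{proof}

\subsection{The network}

Write $\psi^*=\forall v_1\dots v_r\,\theta$ with $\theta$ in conjunctive normal form, and let $s$ be $r$ plus the largest arity. The sources of the network are $\bar x=(x_1,\dots,x_s)$ and $y_0,y_1,y_2$. Its first nodes are $e_0,\dots,e_s$, whose inputs are the mode and $\bar x$.

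The network stores truth values for the following \emph{letters}, each of which has a list of arguments.
\begin{itemize}
\item Each atom $P(v_{i_1},\dots,v_{i_m})$ of $\theta$ is a letter with arguments $e_{i_1},\dots,e_{i_m}$.
\item Each $m$-ary symbol $P\neq S$ has a letter $P^*$ with arguments $e_{r+1},\dots,e_{r+m}$. The letter $S^*$ has arguments $e_0,e_{r+2}$.
\item For $1\leq i\leq r<l\leq s$, the letter $E_{il}$ has arguments $e_i,e_l$.
\item The letter $A$ has no arguments. For $i=1,2,3$, the letter $V_i$ has argument $u_i$.
\end{itemize}
Each letter $L$ has three nodes $g^L_i$, $i\in\mathbb Z_3$. The inputs of $g^L_i$ are $y_i$, $y_{i+1}$ and the arguments of $L$.

The \emph{clauses of mode $1$} are the unit clauses $S^*$ and $E_{il}$. The \emph{clauses of mode $0$} are the clauses of $A\to\theta$, the clauses of
\begin{equation}\label{COH}
A\land E_{i_1,r+1}\land\dots\land E_{i_m,r+m}\ \to\ \big(P(v_{i_1},\dots,v_{i_m})\leftrightarrow P^*\big)
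\end{equation}
for all atoms of $\theta$, and the eight \emph{input clauses} $A\lor\pm V_1\lor\pm V_2\lor\pm V_3$.

The tests are:
\begin{enumerate}[(T1)]
\item $e_i\Rightarrow_1x_1$, for $0\leq i\leq s$;
\item $e_i\Rightarrow_0x_i$, for $1\leq i\leq s$, and $e_0\Rightarrow_0x_{r+1}$;
\item $\bar x,g^L_{i-1},g^L_i\Rightarrow_0y_i$, for each letter $L$ and each $i\in\mathbb Z_3$;
\item $I\Rightarrow_\mu y_0$, for each clause of mode $\mu$. Here $I$ consists of $\bar x$, the nodes $g^L_0$ for the positive literals $L$ of the clause, and the nodes $g^L_2$ for its negative literals $\neg L$.
\end{enumerate}

Let $F$ be a 3-CNF whose variables are elements of $M$. Its clauses are ordered triples of literals, with repetitions allowed. The load $D_F$ imposes every test at every $\bar u$, except for the tests of the input clauses. The input clause with signs $\varepsilon$ is imposed at $\bar u$ in two cases: if $F$ has the clause with variables $\bar u$ and signs $\varepsilon$, or if $u_1=u_2=u_3$ and the three signs are not all equal.

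\begin{prop}\label{NETSPEC}
If $2\leq n\in\Spec(\psi)$, the network is fully solvable over a set of size $n$. If $|M|$ is a prime outside $\Spec(\psi)$, the network is solvable for $D_F$ exactly when $F$ is satisfiable.
\end{prop}

\begin{proof}
Suppose each letter is given a truth value as a function of its arguments. Put $g^L_i=y_i$ where $L$ is true, and $g^L_i=y_{i+1}$ where it is false. Then (T3) is passed. A test (T4) is passed wherever its clause holds, since $\bar x$ and $\bar u$ identify a true literal, whose node carries $y_0$.

Let $2\leq n\in\Spec(\psi)$. Take a model of $\psi^*$ of size $n$ in which $S$ is the graph of a permutation $\sigma$. In mode $1$ put $e_i=x_1$ for all $i$. In mode $0$ put $e_0=\sigma(x_{r+1})$ and $e_i=x_i$ for $i\geq1$. Make $A$ true, and let $S^*$ and $E_{il}$ express the equality of their two arguments. Interpret the atoms and the other letters $P^*$ according to the model, and the $V_i$ arbitrarily. All clauses hold, so the network is fully solvable.

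If $F$ is satisfiable, use the same nodes $e_i$ with $\sigma$ the identity. Make $A$ false, let each $V_i$ be a fixed satisfying assignment, and make the remaining letters true. This code solves the network for $D_F$.

Conversely, let $|M|$ be a prime outside $\Spec(\psi)$, and take a code for $D_F$. A node that determines a source is a permutation applied to that source, because both have $|M|$ values. By (T1), we can rename the values of each $e_i$, adjusting the nodes that read it, so that $e_i=x_1$ in mode $1$. By (T2), in mode $0$ the tuple $(e_1,\dots,e_s)$ runs through $M^s$, and $e_0=\sigma(e_{r+1})$ for a permutation $\sigma$.

In particular, all values of the arguments of each letter occur in mode $0$. So by (T3), Lemma~\ref{TRIANGLE} applies at each of them. Call the letter true there in the first case of the lemma, and false in the second. The nodes $g^L_i$ do not read the mode, so these truth values serve both modes. If all literals of a clause are false, the nodes in its test depend only on $y_1$ and $y_2$, and the test fails. Hence every clause holds wherever its test is imposed.

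Suppose $A$ is true. Interpret each symbol $P\neq S$ by the letter $P^*$, and let $S(a,b)$ hold if $S^*$ is true at $(\sigma(a),b)$. By the clauses of mode $1$, the letters $S^*$ and $E_{il}$ are true at equal arguments. So $S$ includes the graph of $\sigma$. Given any $e_1,\dots,e_r$ and any atom $P(v_{i_1},\dots,v_{i_m})$ of $\theta$, apply \eqref{COH} with $e_{r+j}=e_{i_j}$ for $j\leq m$. It shows that the letter of this atom has the truth value of $P(e_{i_1},\dots,e_{i_m})$. Thus we have a model of $\psi^*$, contrary to Lemma~\ref{UNIVERSAL}~b).

So $A$ is false. The input clauses now force $V_1=V_2=V_3$, and this assignment satisfies $F$.
\end{proof}

\section{Complexity of irregular prefixes}\label{IRREG}

Propositions~\ref{TRANSFER} and~\ref{NETSPEC} together give the following theorem. Structures of size $1$ are trivially covered by its first part.

\begin{teo}\label{SPECTRA}
From a first-order sentence $\psi$ one can compute a quantifier prefix $\vec Q_\psi$ with the following properties.
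\begin{enumerate}[a)]
\item On structures with size in $\Spec(\psi)$, every completion of $\vec Q_\psi$ is equivalent to the first-order sentence obtained by erasing its slash sets.
\item For each prime $p\notin\Spec(\psi)$ and each 3-CNF $F$ in at most $p$ variables, there is a structure of size $p$ that satisfies the generic completion of $\vec Q_\psi$ if and only if $F$ is satisfiable. The structure is computable in polynomial time, and each of its bits depends only on the presence in $F$ of eight clauses.
\end{enumerate}
\end{teo}

Let $B$ be a set of primes $p$ that is decidable in time polynomial in $p$. We write $\vec Q_B$ for the prefix given by a sentence whose spectrum is the complement of $B$.

\begin{lem}\label{FINITE}
The prefix $\vec Q_B$ is in FO if and only if $B$ is finite.
\end{lem}

\begin{proof}
If $B$ is finite, use Theorem~\ref{SPECTRA}~a), and describe the finitely many remaining models one by one.

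For the converse, let $p\in B$. Given $p-1$ bits, form a 3-CNF in the variables $s_0,\dots,s_{p-1}$. It expresses $\neg s_0$, $s_{p-1}$, and, for each $i\geq1$, either $s_i\leftrightarrow s_{i-1}$ or $s_i\leftrightarrow\neg s_{i-1}$, according as the $i$-th bit is $0$ or $1$. It is satisfiable exactly when the parity is odd. By Theorem~\ref{SPECTRA}~b), a first-order definition of the generic completion yields parity circuits of fixed depth and polynomial size for all these lengths. So $B$ is finite.
\end{proof}

\begin{teo}\label{MAIN}
The following hold for quantifier prefixes of IF logic.
\begin{enumerate}[a)]
\item There is a prefix that is not in FO, and none of whose completions is hard for PARITY under $\mathrm{AC}^0$ many-one reductions. In particular, it is not hard for L, NL, P or NP under first-order reductions.
\item If $\mathrm P\neq\mathrm{NP}$, there is a prefix that is neither in P nor NP-hard, even under polynomial-time Turing reductions.
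\item The set of prefixes that are in FO is $\Sigma^0_2$-complete.
\item From a Turing machine one can compute a prefix that is in FO if the machine halts, and is NP-complete otherwise.
\end{enumerate}
\end{teo}

\begin{proof}
a) Let $p_0=2$, let $p_{i+1}$ be the least prime above $2^{2^{2^{p_i}}}$, and let $B=\{p_0,p_1,\dots\}$. By Lemma~\ref{FINITE}, $\vec Q_B$ is not in FO.

Suppose PARITY reduces to one of its completions, and consider inputs of length $\ell=2^{2^{p_i}}$ for large $i$. The reduction produces structures of size $\ell^{O(1)}<p_{i+1}$. Those whose size is outside $B$ are decided by a fixed first-order sentence. The others have size at most $p_i$, so they are described by $p_i^{O(1)}\leq\log_2\ell$ bits and are decided by a table. This gives parity circuits of fixed depth and polynomial size for infinitely many $\ell$, which is impossible.

b) We follow Ladner \cite{Lad}. We define a nondecreasing function $f$, and let $B$ be the set of primes $p$ for which $f(p)$ is even. Let $L^-$ consist of the pairs $(1^p,F)$ where $p\in B$ and $F$ is a satisfiable 3-CNF of length at most $p$. Define $L^+$ in the same way, with length at most $2^p$.

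Enumerate the clocked polynomial-time machines as $P_0,P_1,\dots$, and the clocked polynomial-time oracle machines as $N_0,N_1,\dots$. Put $f(0)=0$. To find $f(n+1)$, spend $n$ steps searching through all strings in a fixed order, deciding satisfiability by brute force.
\begin{itemize}
\item If $f(n)=2i$, look for a string on which $P_i$ errs about $L^-$.
\item If $f(n)=2i+1$, look for a string on which $N_i$, with oracle $L^+$, errs about 3-SAT.
\end{itemize}
The search needs only the values $f(0),\dots,f(n)$, and consulting one of them counts as one step. Put $f(n+1)=f(n)+1$ if the search succeeds, and $f(n+1)=f(n)$ otherwise. Then $f(n)$ is computable in time polynomial in $n$.

If $f$ is eventually $2i$, then $L^-\in\mathrm P$ and $B$ contains all large primes. By Bertrand's postulate, 3-SAT is then in P. If $f$ is eventually $2i+1$, then $L^+$ is finite and $N_i$ solves 3-SAT with this oracle, so again 3-SAT is in P. Hence $f$ is unbounded. It follows that $L^-\notin\mathrm P$ and that $L^+$ is not NP-hard.

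By Theorem~\ref{SPECTRA}~b), $L^-$ reduces to the generic completion of $\vec Q_B$, so this prefix is not in P. On the other hand, every completion is decidable in polynomial time with oracle $L^+$. At sizes outside $B$, use Theorem~\ref{SPECTRA}~a). At a large size $p\in B$, use the Cook--Levin formula, whose length is $p^{O(1)}\leq2^p$. So no completion is NP-hard.

c) A prefix is in FO if and only if some first-order sentence agrees with its generic completion on all finite structures. This is a $\Sigma^0_2$ condition.

For hardness, recall that finiteness of the $e$-th computably enumerable set is $\Sigma^0_2$-complete (\cite{Soa}). Let $B_e$ contain a prime $p$ if a new element of that set is enumerated after step $p'$ and by step $p$, where $p'$ is the preceding prime. The prefix $\vec Q_{B_e}$ is computable from $e$. By Lemma~\ref{FINITE}, it is in FO exactly when the set is finite.

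d) Let $B$ be the set of primes $p$ such that the machine has not halted after $p$ steps. If the machine halts, $B$ is finite. Otherwise $B$ contains all primes, and 3-SAT reduces to the generic completion of $\vec Q_B$ in polynomial time.
\end{proof}

The hypothesis in b) is necessary, since every prefix is in NP. Part d) shows that even among the prefixes that obey the dichotomy, no algorithm tells the two alternatives apart.

\section{Conclusions}

We have determined how far the classification of \cite{Sev} and \cite{Bar} into first-order and non-first-order prefixes can be extended. It extends to all regular trees, including those with slashed connectives. It has no effective extension to irregular prefixes. The table summarizes the situation.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Prefixes} & \textbf{Complexity} & \textbf{Being in FO}\\
\hline\hline
Regular trees, & FO or NP-complete & in P\\
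no slashed disjunctions & & \\
\hline
Regular trees, & FO or NL-hard; & in P\\
slashed disjunctions allowed & NL-complete trees exist & \\
\hline
Arbitrary quantifier prefixes & no FO/NP-complete dichotomy & $\Sigma^0_2$-complete\\
\hline
\end{tabular}
\end{center}

Two questions are not settled here. First, we have not proved that every NL-hard regular tree with slashed disjunctions is either NL-complete or NP-complete. Second, our irregular counterexamples encode SAT at infinitely many domain sizes. We do not know whether some prefix without slashed connectives lies in P but not in FO, and we make no claim about the particular candidate of \cite{BHR}.

\begin{thebibliography}{99}\small
\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li, R. W. Yeung, Network information flow, \emph{IEEE Trans. Inform. Theory} 46 (2000).
\bibitem{Bar} F. Barbero, Complexity of syntactical tree fragments of Independence-Friendly logic, arXiv:1610.03406.
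\bibitem{BHR} F. Barbero, L. Hella, R. R\"onnholm, Independence-friendly logic without Henkin quantification, \emph{Arch. Math. Logic} 60 (2021).
\bibitem{BG} A. Blass, Y. Gurevich, Henkin quantifiers and complete problems, \emph{Ann. Pure Appl. Logic} 32 (1986).
\bibitem{CDJ} X. Caicedo, F. Dechesne, T. M. V. Janssen, Equivalence and quantifier rules for logic with imperfect information, \emph{Logic J. IGPL} 17 (2009).
\bibitem{Has} J. H\aa stad, Almost optimal lower bounds for small depth circuits, \emph{Proc. 18th STOC} (1986).
\bibitem{HS} J. Hintikka, G. Sandu, Informational independence as a semantical phenomenon, in \emph{Logic, Methodology and Philosophy of Science VIII}, North-Holland, 1989.
\bibitem{Hod} W. Hodges, Compositional semantics for a language of imperfect information, \emph{Logic J. IGPL} 5 (1997).
\bibitem{Imm} N. Immerman, \emph{Descriptive Complexity}, Springer, 1999.
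\bibitem{JS} N. D. Jones, A. L. Selman, Turing machines and the spectra of first-order formulas, \emph{J. Symbolic Logic} 39 (1974).
\bibitem{Lad} R. E. Ladner, On the structure of polynomial time reducibility, \emph{J. ACM} 22 (1975).
\bibitem{Li} C. T. Li, The undecidability of network coding with some fixed-size messages and edges, arXiv:2109.08991.
\bibitem{MSS} A. L. Mann, G. Sandu, M. Sevenster, \emph{Independence-Friendly Logic: A Game-Theoretic Approach}, Cambridge University Press, 2011.
\bibitem{McK} R. McKenzie, On spectra, and the negative solution of the decision problem for identities having a finite nontrivial model, \emph{J. Symbolic Logic} 40 (1975).
\bibitem{Sev} M. Sevenster, Dichotomy result for independence-friendly prefixes of generalized quantifiers, \emph{J. Symbolic Logic} 79 (2014).
\bibitem{Soa} R. I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.
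\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{REGULAR} a)}\label{APPFO}

By Lemma~\ref{NORMAL}, we may move all universal quantifiers to the front, provided that each choice node remains a function of its original set $U(p)$. We therefore work with \emph{schemes}. A scheme has a set of universal variables and a tree of gaps, conjunctions and choice nodes, in which each choice node $p$ is labelled by a set $U(p)$ of universal variables.

Gaps may be filled with any first-order formulas in the universal variables, the existential variables above the gap, and parameters. The filled scheme is \emph{won} if there are functions $f_p$ of $U(p)$ such that, for all values of the universal variables, all gaps reached are true.

We show that for a scheme $T$ without the patterns (H)--(F), being won is a first-order property of the parameters. We use induction on the number of nodes plus the number of universal variables. For a disjunction $d$, let $T[d:=i]$ be the scheme in which $d$ is replaced by its side $i$. This operation creates no pattern. Neither does deleting a quantifier, passing to a subtree, or turning a variable into a parameter.

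\subsection{Reductions}

\begin{enumerate}[(R1)]
\item If $T$ is a gap, the claim is clear. If its root is a conjunction, treat the two sides separately.
\item Suppose $U(p)=\emptyset$. If $p$ is a quantifier, delete it, treat its variable as a parameter, and quantify that parameter existentially. If $p$ is a disjunction, then $T$ is won exactly when $T[p:=0]$ or $T[p:=1]$ is won.
\item If some variable lies in every $U(p)$, treat it as a parameter and quantify it universally.
\item Suppose that, for some disjunction $d$ and side $i$, every choice node of $T[d:=i]$ sees all of $U(d)$. Regard the variables of $U(d)$ as parameters. By induction, a first-order formula $\eta$ in these variables says that $T[d:=i]$ is won. Then $T$ is won exactly when $T[d:=1-i]$ is won with each gap formula $\chi$ replaced by $\eta\lor\chi$.
\end{enumerate}

To justify (R4), note that a winning strategy for $T$ must choose side $1-i$ at all values of $U(d)$ where $\eta$ fails. So it also wins the modified scheme. Conversely, take a winning strategy for the modified scheme. At each value of $U(d)$ where $\eta$ holds, choose side $i$ and switch to a winning strategy for $T[d:=i]$. This is legitimate, because all nodes that can then be reached see $U(d)$. At the other values, choose side $1-i$ and keep the given strategy.

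\subsection{A scheme with no reduction contains a pattern}

Assume that none of (R1)--(R4) applies. Then the root $r$ is a choice node. Join two choice nodes by an edge if their sets $U$ are incomparable. Choose $p_0$ with $U(p_0)$ minimal, and let $O$ be its connected component. We claim that
\begin{equation}\label{ABOVE}
U(p)\subseteq U(q)\qquad\text{for all }p\in O\text{ and }q\notin O.
\end{equation}
Indeed, $U(q)$ is comparable with $U(p)$ for every $p\in O$, and it includes $U(p_0)$ by minimality. If $U(q)$ includes the set at one end of an edge, it cannot be included in the set at the other end. So the inclusion spreads along edges.

Since (R2) and (R3) fail, \eqref{ABOVE} shows that $O$ has at least two members.

\medskip\noindent
\emph{Case 1: some $t\in O$ lies above all other members of $O$.} Put $W=U(t)$. Some node $g$ below $t$ has $U(g)$ incomparable with $W$. If $t$ is a quantifier, this gives (H).

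So let $t$ be a disjunction, with $g$ on side $0$. Let $\mathcal A_i$ be the set of choice nodes on side $i$ that do not see all of $W$. By \eqref{ABOVE}, these nodes belong to $O$, and all nodes that are not below $t$ see $W$. Since (R4) fails, both sets $\mathcal A_i$ are nonempty.

Suppose that (C) and (D) are absent. Take $q_i\in\mathcal A_i$ and write $U_i=U(q_i)$. We show that
\begin{equation}\label{CROSS}
U_0\subseteq U_1\cap W\quad\text{or}\quad U_1\subseteq U_0\cap W.
\end{equation}
If $U_0\cap W$ and $U_1\cap W$ were incomparable, we would have (D). So by symmetry assume $U_1\cap W\subseteq U_0$. If $U_1\subseteq W$, we are done. Otherwise pick $y\in U_1\setminus W$ and $z\in W\setminus U_0$, and note that $z\notin U_1$.
\begin{itemize}
\item If $U_0\not\subseteq W$, we have (C), with $X=\{z\}$ and $Y=(U_0\cup U_1)\setminus W$.
\item If $U_0\subseteq W$ and there is $x\in U_0\setminus U_1$, we have (D), with $X=\{x\}$ and $Y=\{y,z\}$.
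\end{itemize}
So $U_0\subseteq U_1\cap W$, and \eqref{CROSS} is proved.

Let $V$ be the union of the sets $U(q)$ for $q\in\mathcal A_1$. Since $U(g)\not\subseteq W$, \eqref{CROSS} gives $V\subseteq U(g)\cap W\subsetneq W$. Again by \eqref{CROSS}, the set of a node in $\mathcal A_0$ is either included in the set of some node in $\mathcal A_1$, or includes all of those sets.

Hence every $p\in O$ satisfies $U(p)\subseteq V$ or $U(p)\supsetneq V$. The members of $\mathcal A_1$ are of the first kind, $t$ is of the second kind, and no edge joins the two kinds. This contradicts the connectedness of $O$.

\medskip\noindent
\emph{Case 2: $O$ has at least two topmost members.} Then $r\notin O$. By connectedness, some edge joins nodes $p,q\in O$ that lie at or below different topmost members. Pick $x\in U(p)\setminus U(q)$ and $y\in U(q)\setminus U(p)$, and put $X=\{x\}$ and $Y=\{y\}$. By \eqref{ABOVE}, every choice node outside $O$ is an $XY$-node.

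The connective at which the paths to $p$ and $q$ separate is not in $O$. If it is a disjunction, we have (D). Otherwise it forms a fork with $p$ and $q$, and if $r$ is a quantifier we have (E).

There remains the case in which $r$ is a disjunction with the fork on one side. Since (R4) fails, the other side contains a choice node $g$ that misses some $z\in U(r)$. If $g\notin O$, then $U(p)\cup U(q)\subseteq U(g)$, and we have (F). If $g\in O$, then $O$ meets both sides of $r$. Some edge of $O$ then joins the two sides, which gives (D). \qed

\section{Proof of Proposition~\ref{TRANSFER}}\label{APPNET}

\subsection{The prefix}

Let the sources of the network be $x_1,\dots,x_N$. The table lists the quantifiers of $\vec Q$ in order. The slash set of an existential variable consists of all earlier variables that it is not said to see.

\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Quantifiers} & \textbf{Variables seen} & \textbf{Kind}\\
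\hline\hline
$\forall o\,\forall\bar z_0\,\forall\bar z_1$ & & low\\
$\exists\bar a\,\exists\bar b\,\exists c$ & all low variables & hidden\\
$\exists\bar m$ & $o,\bar a$ & visible\\
\hline
$\forall\bar u\,\forall\zeta\,\forall\zeta^*\,\forall\bar q\,\forall\bar q'\,\forall\bar\lambda\,\forall\bar\lambda'$ & & high\\
$\exists x_k$, for $k\leq N$ & all low and high variables & hidden\\
$\exists h_k$, for $k\leq N$ & $\zeta,x_k$ & visible\\
$\exists w_\mu$, for $\mu=0,1$ & $o,\bar z_\mu,\bar a,\bar b,c$, all high variables & hidden\\
$\exists t$ & $c,w_0,w_1$ & visible\\
$\exists v$, for each node $v$ & its inputs, with $c$ for the mode & hidden\\
$\exists d_j$, for each test & $I,h_k,c,w_\mu$, and all low and & visible\\
\quad $j=(I\Rightarrow_\mu x_k)$ & \quad high variables except $\zeta$ & \\
\hline
$\forall$ over all hidden variables & & \\
\hline
\end{tabular}
\end{center}

The tuples $\bar z_0,\bar z_1,\bar m$ have length $14$, the tuples $\bar a,\bar\lambda,\bar\lambda'$ have length $15$, and $\bar b$ has length $7$. The tuples $\bar q,\bar q'$ have length $N$. Because of the last block, the matrix has no access to the values chosen for the hidden variables.

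The idea is as follows. The Verifier for $d_j$ needs $\zeta$. She can obtain it by passing test $j$ and using $h_k$, or she can read it from $w_\mu$. One of $w_0,w_1$ is occupied with computing $t$, and its index is the mode. The other is free to carry $\zeta$. By prescribing $\bar m$, a matrix can dictate which of them is occupied. But no matrix can occupy both.

\subsection{Solvable networks compute arbitrary outputs}

\begin{lem}\label{PARTITION}
Let $|M|=n\geq2$, and let $m:M^{14}\times M^{14}\to M^{14}$. There are functions $a,b,c$ of $(\bar z_0,\bar z_1)$, with values in $M^{15}$, $M^7$ and $\{0,1\}$, such that $a$ determines $m$, and $(a,b,c,\bar z_c)$ determines $(\bar z_0,\bar z_1)$.
\end{lem}

\begin{proof}
Split each fibre of $m$ into as few classes of size at most $n^{14}$ as possible. There are at most $2n^{14}\leq n^{15}$ classes in total. Let $a$ name the class.

Within a class, call a value of $\bar z_0$ \emph{heavy} if more than $n^7$ points of the class have it. There are fewer than $n^7$ heavy values. If $\bar z_0$ is not heavy, put $c=0$, and let $b$ number the points of the class with this $\bar z_0$. If it is heavy, put $c=1$, and let $b$ number the heavy values.
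\end{proof}

\begin{lem}\label{COMPUTE}
Let the network be solvable for $D$ over $M$, where $|M|\geq2$. Prescribe $\bar m$ as any function of the low variables. Prescribe $t$ and all $h_k$ and $d_j$ as any functions of the low and high variables. Then some strategy produces the prescribed $\bar m$, $t$ and $h_k$ in every play, and the prescribed $d_j$ whenever $\bar u\in D_j$.
\end{lem}

\begin{proof}
Identify $M$ with $\mathbb Z_n$. For each value of $o$, choose $\bar a,\bar b,c$ by Lemma~\ref{PARTITION}. Then $\bar m$ can be computed from $o$ and $\bar a$.

Let $x_k$ be the prescribed value of $h_k$ minus $\zeta$, and put $h_k=\zeta+x_k$. If $c=\mu$, the Verifier for $w_\mu$ can recover all low variables, and she outputs the prescribed value of $t$. If $c\neq\mu$, she outputs $\zeta$. Put $t=w_c$. The nodes of the network follow a code for $D$, in mode $c$.

Consider a test $j=(I\Rightarrow_\mu x_k)$. If $c\neq\mu$, then $\zeta=w_\mu$. If $c=\mu$ and $\bar u\in D_j$, then $I$ and $\bar u$ determine $x_k$, and $\zeta=h_k-x_k$. In both cases the Verifier for $d_j$ knows all low and high variables, and she outputs the prescribed value.
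\end{proof}

Part a) of the proposition follows. Erasing slash sets always preserves truth. Conversely, once they are erased, the hidden existential quantifiers are vacuous. The Skolem functions for the visible variables are then prescriptions of the kind realized by Lemma~\ref{COMPUTE}.

\subsection{A winning strategy yields a code}

Let $M=\mathbb F_p$. For $\bar\lambda\in M^{15}$, let $L_{\bar\lambda}:M^{14}\to M$ be the affine map with coefficients $\bar\lambda$.

\begin{lem}\label{AFFINE}
If $K\subseteq M^{14}$ and $|K|\geq p^5$, then some pair $(L_{\bar\lambda},L_{\bar\lambda'})$ maps $K$ onto $M^2$.
\end{lem}

\begin{proof}
Choose the coefficients uniformly at random. The images of the points of $K$ are uniform and pairwise independent. The number of points sent to a given target has mean $|K|/p^2\geq p^3$, and its variance is at most its mean. By Chebyshev's inequality, the target is missed with probability at most $p^{-3}$. There are only $p^2$ targets.
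\end{proof}

Given a load $D$, interpret the relation of the generic completion by the following conditions, which ignore the requantified variables.
\begin{enumerate}[(M1)]
\item If $o=\mu\in\{0,1\}$, then $\bar m=\bar z_{1-\mu}$.
\item If $\zeta=\zeta^*$, then $\bar h=\bar q$ and $t=L_{\bar\lambda}(\bar z_0+\bar z_1)$. Otherwise $\bar h=\bar q'$ and $t=L_{\bar\lambda'}(\bar z_0+\bar z_1)$.
\item For each test $j$, if $\bar u\in D_j$, then $d_j=\zeta$.
\end{enumerate}
This structure can be computed as stated in part b). If the network is solvable for $D$, the sentence is true by Lemma~\ref{COMPUTE}. For the converse, fix a winning strategy.

\emph{The sources.} Write $h_k=H_k(\zeta,x_k)$. By (M2), each map $H_k(\zeta,\cdot)$ is onto, and so it is a permutation. Thus $\zeta$ and the required value of $h_k$ determine $x_k$.

\emph{The modes.} Fix $o=\mu\in\{0,1\}$. There are $p^{28}$ pairs $(\bar z_0,\bar z_1)$ and $p^{23}$ values of $(\bar a,\bar b,c)$. So $(\bar a,\bar b,c)$ is constant on a set $K_\mu$ of at least $p^5$ pairs. Let $c_\mu$ be the value of $c$ there.

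On $K_\mu$ the tuple $\bar m$ is constant, and hence so is $\bar z_{1-\mu}$, by (M1). This has two consequences. The sum $\bar z_0+\bar z_1$ is injective on $K_\mu$. And for fixed values of the high variables, $w_{1-\mu}$ is constant on $K_\mu$.

Define a code by taking the functions of the strategy at the nodes, with $c=c_\mu$ in mode $\mu$. Suppose that it fails a test $j=(I\Rightarrow_\mu x_k)$ at some $\bar u\in D_j$. Then there are source tuples $\bar\alpha,\bar\alpha'$ that give the same values to $I$ and have $\alpha_k\neq\alpha'_k$. We construct two plays that differ in $\zeta$ but look the same to $d_j$.

\emph{Making $h_k$ agree.} We first find $\xi\neq\xi'$ with
\[
H_k(\xi,\alpha_k)=H_k(\xi',\alpha'_k).
\]
If $H_k(\cdot,\alpha_k)$ is not injective, replace $\bar\alpha'$ by $\bar\alpha$ and take a collision. Otherwise this map is onto. Then take any $\xi'$ and solve for $\xi$. We have $\xi\neq\xi'$, because $H_k(\xi',\cdot)$ is injective.

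Put $o=\mu$ and $\zeta^*=\xi$, and use the given $\bar u$. For all $i\leq N$, put $q_i=H_i(\xi,\alpha_i)$ and $q'_i=H_i(\xi',\alpha'_i)$. By Lemma~\ref{AFFINE}, choose $\bar\lambda,\bar\lambda'$ so that
\[
\big(L_{\bar\lambda}(\bar z_0+\bar z_1),\ L_{\bar\lambda'}(\bar z_0+\bar z_1)\big)
\]
takes all values in $M^2$ on $K_\mu$.

For each point of $K_\mu$, consider the two plays with $\zeta=\xi$ and $\zeta=\xi'$. By (M2), their source tuples are $\bar\alpha$ and $\bar\alpha'$. Both plays have $c=c_\mu$, so they agree on $I$. They also agree on $h_k$.

\emph{Making $w_\mu$ agree.} In the two plays $w_{1-\mu}$ has values $\beta$ and $\beta'$, which do not depend on the point of $K_\mu$. Let $\gamma$ be the map $w_\mu\mapsto t$ obtained by fixing $c=c_\mu$ and $w_{1-\mu}=\beta$. Define $\gamma'$ in the same way from $\beta'$. By (M2) and the choice of $\bar\lambda,\bar\lambda'$, both maps are onto, so they are permutations.

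Now choose a point of $K_\mu$ at which the two required values of $t$ are $\gamma(0)$ and $\gamma'(0)$. At this point $w_\mu=0$ in both plays.

The two plays agree on everything that $d_j$ sees. Yet (M3) requires $d_j=\xi$ in one and $d_j=\xi'$ in the other. This contradiction shows that the code solves the network for $D$, and proves part b). \qed

\end{document}
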